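# Exact Coarsening of a Wave-Dominated Two-Dimensional Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coarsening of isolated Bose gases is attributed to non-thermal fixed points, with exponents found by power counting and scaling functions found by numerics or fits. Here, we solve the coarsening problem for the phonon kinetic equation of a vortex-free, single-component gas in two dimensions. We obtain the fixed point in closed form, including its scaling function and its growth rate, which does not depend on the interaction strength. We prove that it is unique, that $z=2$ holds for every bounded initial spectrum with equipartition at long wavelengths, and that all completely monotone initial spectra converge to it under mild moment conditions. Its momentum tail is $k^{-4}\ln k$, rather than the $k^{-3}$ usually assigned to waves.

---

Ordering far from equilibrium is often governed by one growing length [1]. In an isolated system, this is understood as attraction to a non-thermal fixed point (NTFP) [2,3]. A full description of an NTFP has four parts: the exponents, the scaling function, the rate of growth, and the initial states that it attracts.

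Gazo *et al.* [4] measured infrared (IR) coarsening in a homogeneous two-dimensional (2D) Bose gas. After removing a state-dependent time offset $t^*$ (see also [5]), they found

$$n_k(k,t)\propto (t-t^*)^{\alpha} f\big((t-t^*)^{\beta}k\big),\qquad \alpha=1,\quad \beta=1/z=1/2. \tag{1}$$

They fitted $f\propto1/[1+(k/k_0)^\kappa]$ with $\kappa\approx3$ and attributed the dynamics to waves. The supporting theory is power counting in a kinetic equation resummed for many field components [6,7], together with numerical profiles [8]. An interaction-independent coarsening rate was later measured in three dimensions [9], and has been addressed by symmetry arguments and approximate closures [10]. In 2D simulations, $\kappa\approx3$ also occurs when vortices matter [11].

A single-component gas without vortices has its own kinetic theory, that of three-phonon scattering. Its stationary cascade is known [12], and its thermalization has been studied [13]. Closest to the present work, Costa, Nazarenko and Krstulovic [14] described its ultraviolet (UV) front, treating the IR edge of the spectrum as fixed.

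Here, we show that this edge recedes, and we solve for its motion. This gives all four parts of the NTFP description for wave-dominated coarsening. We know of no earlier closed-form IR fixed point of a Bose gas with a proof of attraction. The results are theorems about the kinetic equation. Its range of validity, given below, is narrower than the conditions of Ref. [4].

### The model: phonons on a quasi-condensate

Consider a gas of atom mass $m$, density $\rho$, sound speed $c$ and healing length $\xi=\hbar/mc$. Let $\epsilon_k$ be the mean energy of a phonon mode, assumed isotropic, and define

$$N(k,t)=\frac{m\,\epsilon_k}{2\pi\hbar^2\rho},\qquad M_0=\int_0^\infty N\,dk,\qquad E=\int_0^\infty kN\,dk .$$

The quantities $M_0$ and $E$ are proportional to the phonon number and the energy. For Gaussian phase fluctuations, the first-order coherence is [15]

$$g_1(r,t)=\exp\Big[-\int_0^\infty\big(1-J_0(kr)\big)N\,\frac{dk}{k}\Big]. \tag{2}$$

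For highly occupied modes with $k\xi\ll1$, the kinetic equation [12,14] becomes (see Supplementary Materials)

$$\partial_tN=\nu k\Big[\tfrac12\!\int_0^k\! N(q)N(k-q)\,dq+\!\int_0^\infty\! N(q)N(k+q)\,dq-2M_0N(k)\Big],\qquad \nu=\frac{3\sqrt3}{2}\frac{\hbar}{m}. \tag{3}$$

The interaction strength has dropped out. We consider nonnegative solutions that are continuous in time with values in $L^1(0,\infty)$. We call them finite-energy solutions if $E$ is bounded on bounded time intervals. Such solutions are determined by their initial data, and $N\le B$ initially implies $N\le B$ at all times (see Supplementary Materials).

For bounded spectra, the factor $k$ in Eq. (3) shows that $\eta=N(0^+,t)$ is conserved. A finite, nonzero $\eta$ is the generic case for velocity and density noise with short-range correlations. Its conservation is analogous to the permanence of large eddies in turbulence [16].

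### Exact dynamic scaling

For a test function $\psi$, Eq. (3) gives

$$\frac{d}{dt}\int\psi N\frac{dk}{k}=\frac\nu2\iint N(p)N(q)\big[\psi(p+q)+\psi(|p-q|)-2\psi(p)-2\psi(q)\big]dp\,dq. \tag{4}$$

For $\psi=1-\cos kr$, the bracket equals $-2\psi(p)\psi(q)$. Transform methods of this kind are familiar in coagulation theory [17]. Defining

$$D(r,t)=\int_0^\infty(1-\cos kr)N\frac{dk}{k},\qquad M(r,t)=\int_0^\infty(1-\cos kr)N\,dk,$$

we obtain

$$\partial_tD=-\nu M^2. \tag{5}$$

Since $-\ln g_1=\frac2\pi\int_0^{\pi/2}D(r\cos\varphi,t)\,d\varphi$, the coherence never decreases, at any distance.

**Theorem 1 (the fixed point).** *For every $\eta>0$ and every $t^*$, Eq. (3) has the solution*

$$N=\eta\,\mathcal N(k\lambda),\qquad \mathcal N(q)=2\int_0^1 y\,\mathrm{arsech}(y)\,e^{-qy}\,dy, \tag{6}$$

$$\lambda^2=2\pi^2\nu\eta\,(t-t^*)=3\sqrt3\,\pi^2\,\eta\,\frac{\hbar}{m}\,(t-t^*). \tag{7}$$

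*Its coherence function is*

$$g_1=\exp\Big[-\frac{2\eta}{\pi}\int_0^{\pi/2}F\Big(\frac r\lambda\cos\varphi\Big)d\varphi\Big], \tag{8}$$

$$F(x)=\frac{x^2}{2}\,\mathrm{arsinh}^2\frac1x+\sqrt{1+x^2}\,\mathrm{arsinh}\frac1x+\ln\frac x2 .$$

*There is no other nonzero solution of the form $N=\Phi(k\ell(t))$ with $\Phi\ge0$ integrable.*

To verify the solution, we use the integrals

$$\int_0^1\frac{x\,\mathrm{arsech}\,y}{x^2+y^2}dy=\frac\pi2\,\mathrm{arsinh}\frac1x,\qquad \int_0^1\frac{2y\,\mathrm{arsech}\,y}{x^2+y^2}dy=\mathrm{arsinh}^2\frac1x. \tag{9}$$

Both follow by integrating by parts and then differentiating in $1/x$. With $x=r/\lambda$, they give

$$D=\eta F(x),\qquad F'(x)=x\,\mathrm{arsinh}^2\frac1x,\qquad M=\frac{\pi\eta}{\lambda}\,x\,\mathrm{arsinh}\frac1x .$$

Both sides of Eq. (5) are therefore proportional to $x^2\,\mathrm{arsinh}^2(1/x)$. They agree exactly when $\lambda\dot\lambda=\pi^2\nu\eta$, which is Eq. (7). The offset $t^*$ is the constant of integration. The Supplementary Materials show that Eq. (5) implies Eq. (3), and prove uniqueness by a conformal map.

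### The exponent for general initial states

The value $z=2$ does not require a scaling hypothesis.

**Theorem 2 (diffusive growth).** *Let a finite-energy solution have $N(k,0)\le B$ and $N(0^+,0)=\eta>0$. For every $x>0$, as $t\to\infty$,*

$$\eta\ln\frac{1+\sqrt{1+x^2/(24B)}}{2}-o(1)\;\le\;-\ln g_1\big(x\sqrt{\nu t},t\big)\;\le\;x\sqrt{3B/2}. \tag{10}$$

*Hence the distance at which $g_1$ first falls to any fixed level in $(0,1)$ lies, at late times, between two positive multiples of $\sqrt{\hbar t/m}$.*

*Proof.* Take $\psi=k$ in Eq. (4), and use $\int_k^\infty N\ge M_0-Bk$:

$$\dot M_0=-\nu\iint N(p)N(q)\min(p,q)\,dp\,dq=-\nu\int_0^\infty\Big(\int_k^\infty N\Big)^2dk\le-\frac{\nu M_0^3}{3B}.$$

Thus $M_0^2\le3B/(2\nu t)$. The upper bound follows from $1-J_0(kr)\le kr$.

Dropping the gain terms in Eq. (3) gives

$$N(k,t)\ge N(k,0)\,e^{-2\nu k\int_0^tM_0}\ge N(k,0)\,e^{-kA},\qquad A=\sqrt{24\nu Bt}.$$

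Insert this in Eq. (2) and rescale $k$ by $\sqrt{\nu t}$. The lower bound follows from dominated convergence and

$$\int_0^\infty(1-J_0(kr))\,e^{-kA}\frac{dk}{k}=\ln\frac{1+\sqrt{1+r^2/A^2}}{2}.\qquad∎$$

### Universal coarsening

We now show that the fixed point is an attractor. Consider completely monotone initial spectra,

$$N(k,0)=\int_0^\infty e^{-ky}\,\mathfrak m(dy),\qquad \int\mathfrak m(dy)=\eta,\qquad \int\big[y^{-2}+\ln(1+y)\big]\mathfrak m(dy)<\infty, \tag{11}$$

where $\mathfrak m$ is a positive measure. Examples are $\eta e^{-k/k_0}$, $\eta(1+k/k_0)^{-p}$ with $p>2$, and finite mixtures of these. They can have any energy and need not be close to Eq. (6).

**Theorem 3 (attraction).** *Every initial spectrum of the form (11) has a unique global finite-energy solution. With $\lambda^2=2\pi^2\nu\eta t$, as $t\to\infty$,*

$$N(q/\lambda,t)\to\eta\,\mathcal N(q),\qquad D(x\lambda,t)\to\eta F(x)$$

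*for all $q,x>0$, and $g_1(x\lambda,t)$ converges to Eq. (8).*

The proof is in the Supplementary Materials. It maps Eq. (3) onto a flow of repelling particles, similar to the mean-field limit of Dyson's log-gas [18], and constructs a weighted relative entropy for that flow.

The late-time IR dynamics therefore remembers only $\eta$. At fixed $\eta$, neither its shape nor its speed depends on the energy or on the interactions. This parallels the energy independence observed in Ref. [4].

### Momentum distribution and range of validity

At the fixed point, the atomic momentum distribution is

$$n_k=\rho\int d^2r\,e^{-i\mathbf k\cdot\mathbf r}g_1=\rho\lambda^2f_\eta(k\lambda).$$

This is Eq. (1), with $f_\eta$ given by the Fourier transform of Eq. (8). For $r\gg\lambda$, one has $g_1\simeq(4e^{-3/2}\lambda/r)^\eta$.

To first order in $\eta$, $n_k=2\pi\rho\eta\,\mathcal N(k\lambda)/k^2$, and $\mathcal N(q)\simeq2q^{-2}\ln q$ at large $q$. The local exponent $-d\ln n_k/d\ln k$ thus starts at 2, passes through 3, and tends to 4. In this regime, $\kappa=3$ is a crossover value, and a tail close to $k^{-4}$ does not require vortices.

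The following estimates concern the applicability of Eq. (3) and are not part of the proofs.

- The scattering rate at $k\sim1/\lambda$, of order $\nu\eta/\lambda^2$, must be below the dispersive detuning, of order $\nu\xi/\lambda^3$.
- Equation (3) holds only below some wavenumber $K\lesssim1/\xi$, where the modes are acoustic and highly occupied. Energy that reaches $K$ adds at most $E/K\sim\eta k_0^2/K$ to $M_0$, where $k_0$ is the initial spectral width. This must be below the fixed-point value $M_0=\pi\eta/\lambda$.

The scaling window is therefore

$$k_0^{-1}\ll\lambda\ll\min(\xi/\eta,\;K/k_0^2).$$

It is wide for weak, long-wavelength noise in a dense gas. The experiment of Ref. [4] has phase fluctuations of order one and lies outside this window, so we do not claim to reproduce its fitted curve. For $\eta>2$, Eq. (8) gives a finite $n_0\propto t-t^*$, as measured there, but that is an extrapolation of the kinetic theory.

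### Conclusions and outlook

Within phonon kinetic theory, wave-dominated coarsening in 2D is exactly solvable. The exponents $\alpha=1$ and $\beta=1/2$ are derived for a single-component gas, together with the scaling function, the rate and an infinite-dimensional set of attracted states. An experiment could test Eqs. (6)–(8) with no free parameter other than $t^*$, by imprinting weak phase noise of known $\eta$ on a condensate.

Two mathematical questions remain. For spectra that are not completely monotone, we have proved $z=2$ but not convergence of the profile. We have also not determined the rate of convergence, which would decide whether $t^*$ is the leading correction to scaling.

---

## SUPPLEMENTARY MATERIALS

### The kinetic equation

Set $\hbar=m=1$, so that $\omega_k\simeq ck+k^3/8c$. For a nearly collinear triad $k_3\simeq k_1+k_2$, the interaction $\frac12\int\delta\rho\,(\nabla\theta)^2$ has squared matrix element $9ck_1k_2k_3/8\rho$.

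Resonance requires $k_1+k_2-k_3=3k_1k_2k_3/8c^2$. By Heron's formula, the momentum triangle then has area $S=\sqrt3\,k_1k_2k_3/4c$. Using $d^2k_1=k_1k_2\,dk_1dk_2/S$, the golden rule for large phonon occupations $a_k$ gives

$$\partial_ta_k=\frac{3\sqrt3\,c}{4\pi\rho}\Big[\frac12\int_0^k q(k-q)\big(a_qa_{k-q}-a_ka_q-a_ka_{k-q}\big)dq+\int_0^\infty q(k+q)\big(a_qa_{k+q}+a_ka_{k+q}-a_ka_q\big)dq\Big].$$

The terms containing $a_k$ in the bracket sum to $-2ka_k\int_0^\infty qa_q\,dq$. Substituting $N=cka_k/2\pi\rho$ gives Eq. (3).

### Basic properties of solutions

*Uniqueness.* Let two solutions have difference $\delta N$ and mean $\bar N$, and let $\bar E$ be the energy of $\bar N$. Apply the polarized form of Eq. (4) with $\psi=k\,\mathrm{sgn}\,\delta N$:

$$\frac{d}{dt}\|\delta N\|_1\le\nu\iint|\delta N(p)|\bar N(q)\big[p+q+|p-q|-2p+2q\big]dp\,dq\le4\nu\bar E\,\|\delta N\|_1 .$$

Grönwall's inequality gives uniqueness.

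*Upper bound.* Let $u=(N-B)_+$. Where $u>0$, the bracket in Eq. (3) is at most

$$\tfrac12\int_0^kN(q)u(k-q)\,dq+\int_0^\infty N(q)u(k+q)\,dq-2M_0u(k).$$

Multiplying by $\nu k$ and integrating gives $\frac{d}{dt}\|u\|_1\le\frac12\nu E\|u\|_1$. Hence $u$ stays zero.

*Equation (5) implies Eq. (3).* Let $\mathcal R(k)$ be the residual of the time-integrated Eq. (3). Equation (5) says that $\int(1-\cos kr)\mathcal R\,dk/k=0$ for all $r$. For finite energy, $\mathcal R\in L^1$, and differentiating in $r$ shows that its sine transform vanishes. For Eq. (6), $\mathcal R/k\in L^1$, and the Riemann–Lebesgue lemma shows that its cosine transform vanishes. In both cases $\mathcal R=0$.

### Uniqueness of the fixed point

For $N=\Phi(k\ell(t))$, Eq. (5) forces $\ell\dot\ell$ to be a positive constant. At $t-t^*=1$, it then reads $r\,\partial_rD=2\nu M^2$. Define

$$G(z)=\frac1{iz}\int_0^\infty(e^{ikz}-1)N\,dk .$$

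This function is analytic for $\mathrm{Im}\,z>0$, continuous up to the real axis except at $0$, and bounded by $2M_0/|z|$. On the real axis, $G=(\partial_rD+iM)/r$, so

$$8\nu G-1=(4\nu M/r+i)^2 .$$

The subharmonic function $|\mathrm{Im}\sqrt{8\nu G-1}|$ therefore equals 1 on the boundary and at infinity. It is $O(|z|^{-1/2})$ at the origin, so it is at most 1 by the Phragmén–Lindelöf principle.

It follows that $H=\cosh\big(\frac\pi2\sqrt{8\nu G-1}\big)$ is analytic with $\mathrm{Re}\,H\ge0$. Its real part vanishes on the real axis away from $0$, and $H\to0$ at infinity. The Herglotz representation then gives $H=i\lambda/z$, with $\lambda>0$ because $N\neq0$.

On the real axis, $H=i\sinh(2\pi\nu M/r)$. Hence $M=(r/2\pi\nu)\,\mathrm{arsinh}(\lambda/r)$. This is the transform of Eq. (6) with $\eta=\lambda^2/2\pi^2\nu$, and $M$ determines $N$. ∎

### Proof of Theorem 3

We work in fixed units and set $T=1+t$. Primes denote values at $\mu'$.

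**Step 1: particle representation.** A completely monotone spectrum can be written as $N=\int_0^\eta\exp(-k/\sqrt{X(\mu)})\,d\mu$, with $X$ non-increasing. Then

$$E=\int X\,d\mu,\qquad D=\frac12\int\ln(1+r^2X)\,d\mu,\qquad M=\int\frac{r^2X^{3/2}}{1+r^2X}\,d\mu .$$

Divide $(0,\eta)$ into $n$ cells of width $\Delta=\eta/n$, and let $X=X_i$ on cell $i$. Initially, take $X_i$ to be the cell average of the data plus $(n+1-i)/n^2$, so that $X_1>\dots>X_n>0$. Evolve by

$$\dot X_i=4\nu\Delta\sum_{j\ne i}\frac{(X_iX_j)^{3/2}}{X_i-X_j}. \tag{S1}$$

This flow is global, for three reasons.

- The energy $E_n=\Delta\sum X_i$ is conserved, and $E_n\to E$.
- The derivative of $\sum\ln X_i$ is $-4\nu\Delta\sum_{i<j}\sqrt{X_iX_j}$. This is bounded, so no particle reaches zero.
- The sums $X_1+\dots+X_j$ are non-decreasing, so each $X_i$ would have a limit at a first collision time. For a maximal colliding cluster, $\sum_{i<j}(X_i-X_j)^2$ would tend to zero while its derivative tends to a positive constant. This is impossible.

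Symmetrizing Eq. (S1) gives

$$\partial_tD=-\nu M^2+\nu\Delta^2\sum_i\Big(\frac{r^2X_i^{3/2}}{1+r^2X_i}\Big)^2 .$$

The last term is at most $\nu\Delta E_n$, which tends to zero. Since $M\le\sqrt{\eta E_n}$, the functions $D$ are equicontinuous in $r$ and $t$, and a subsequence converges.

The distributions of $X$ have bounded mean. They are determined by $D$, because $r\,\partial_rD$ is a Stieltjes transform. Along the subsequence, therefore, $X$ converges for each $t$ and almost every $\mu$, and $M$ converges too. The limit obeys Eq. (5) and has energy at most $E$. It is thus the unique finite-energy solution of Eq. (3).

**Step 2: the reference profile.** The fixed point with $t^*=-1$ is $X=b(\mu)/T$, where

$$b=\frac1{2\pi^2\nu\eta\,y^2},\qquad d\mu=2\eta\,y\,\mathrm{arsech}(y)\,dy,\qquad 0<y<1 .$$

The function $b$ is bounded below, and $b=O(\mu^{-1}\ln(1/\mu))$ as $\mu\to0$.

Continue the first integral in Eq. (9) to $x=iy$. Setting $\mathrm{arsech}=0$ above 1, this gives

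$$\mathrm{PV}\!\int_0^1\frac{y\,\mathrm{arsech}\,y'}{y^2-y'^2}\,dy'=\int_0^\infty\frac{\mathrm{arsech}(ye^{-u})-\mathrm{arsech}(ye^{u})}{2\sinh u}\,du=\frac{\pi^2}4 .$$

Equivalently, $b=4\nu\,\mathrm{PV}\!\int(bb')^{3/2}(b'-b)^{-1}d\mu'$. In weak form,

$$\int gb\,d\mu=\iint_{\mu<\mu'}(g'-g)\,\mathcal K\,d\mu\,d\mu',\qquad \mathcal K=\frac{4\nu(bb')^{3/2}}{b-b'}. \tag{S2}$$

To justify Eq. (S2), first restrict to $|\ln(y/y')|>\delta$. The $u$-integrand above is nonnegative, so the truncated principal value lies between $0$ and its limit. Dominated convergence then applies whenever $gb$ is integrable.

**Step 3: relative entropy.** Fix $0<\varepsilon\le1/4$, to be chosen below. For the $n$-particle flow, define

$$R=\frac{TX}{b},\qquad \chi=b^{-\varepsilon},\qquad \mathcal L=\int\chi b\,(R-1-\ln R)\,d\mu\ge0 .$$

The initial value $\mathcal L(0)$ is bounded uniformly in $n$. The only term needing comment is $\int b^{1-\varepsilon}\ln_+(1/X)\,d\mu$. Its two factors are oppositely ordered, so Chebyshev's integral inequality bounds it by a constant times $\int\ln_+(1/X)\,d\mu$. This is bounded by Jensen's inequality and Eq. (11).

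Differentiating gives

$$T\dot{\mathcal L}=\int gb\,d\mu+T^2\!\int\chi\,(1-1/R)\,\dot X\,d\mu,\qquad g=\chi(R-1).$$

Apply Eq. (S2) to the first term and Eq. (S1) to the second. For $\mu<\mu'$, set $\theta=b'/b\in(0,1)$ and $\sigma=\theta^\varepsilon=\chi/\chi'$. A pair in different cells has $R>\theta R'$ and contributes $\mathcal K\chi'\mathcal B$, where

$$\mathcal B=\Big[\sigma\Big(1-\frac1R\Big)-\Big(1-\frac1{R'}\Big)\Big]\frac{(RR')^{3/2}(1-\theta)}{R-\theta R'}-\sigma(R-1)+(R'-1).$$

A pair in the same cell contributes only $(g'-g)\mathcal K$.

**Step 4: a pair inequality.** Define

$$\Psi(R)=\frac{(R-1)^2}{\max(1,R)},\qquad \Gamma=\frac{\sigma(1-\theta)}{1-\sigma}.$$

We claim that

$$h\equiv\frac{\mathcal B}{1-\sigma}\le-\Big(1-\frac1\Gamma\Big)\Psi(R'). \tag{S3}$$

Introduce

$$p=\sqrt{R'/R},\qquad a=1-\theta p^2\in(0,1),\qquad s=\theta(1+p),\qquad v=\frac{1-\theta}{pa}.$$

Then $v-1=(1-p)(a-s)/(pa)$. Since $\mathcal B$ is linear in $\sigma$, evaluating it at $\sigma=0$ and $\sigma=1$ gives

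$$h=(R'-1)(1-R'v)-\frac{\sigma}{1-\sigma}\,\frac{R'(1-p)^2(1+p)(1+\theta p)}{p^2a}.$$

For $v\ne1$, the last term equals $-\Gamma R'(v-1)^2Q$, with

$$Q=\frac{a(1+p)(1+\theta p)}{(1-\theta)(a-s)^2}.$$

We need three bounds on $Q$.

- If $p\le1$, then $a\ge1-\theta$ and $(a-s)^2\le\max(a,s)^2\le(1+p)(1+\theta p)$. Hence $Q\ge1$.
- If $p>1$ and $v<1$, then $0<a-s<a<1$. Hence $Q\ge1$.
- If $p>1$ and $v>1$, then $0<s-a<s$. Also $1+\theta p\ge\theta p(1+p)$. Hence $Q\ge1/(\theta v)$.

We now check Eq. (S3) in three cases.

(i) Suppose $(R'-1)(v-1)\ge0$. Then $h\le(R'-1)(1-R'v)\le-(R'-1)^2\le-\Psi(R')$.

(ii) Suppose $R'>1$ and $v<1$. Put $d=1-1/R'$ and $u=1-v$, both in $(0,1)$. Then $1-R'v=(u-d)/(1-d)$. This is at most $u-d$ if $u\le d$, and at most $u$ if $u>d$, so it is always at most $2u-d$. Therefore

$$h\le R'(2ud-d^2-\Gamma u^2)\le-R'd^2(1-1/\Gamma),$$

and $R'd^2=\Psi(R')$.

(iii) Suppose $R'<1$ and $v>1$. Put $d=1-R'$ and $u=v-1$, so that

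$$h=-d^2+R'(du-\Gamma Qu^2),\qquad \Psi(R')=d^2 .$$

If $p\le1$ or $u\le1$, then $Q\ge1/2$ and $h\le-d^2+d^2/(2\Gamma)$. Otherwise, use $\Gamma/\theta=(\theta^{-1}-1)/(\theta^{-\varepsilon}-1)\ge1/\varepsilon$. This gives $\Gamma Qu^2\ge u/(2\varepsilon)\ge du$, so $h\le-d^2$.

This proves Eq. (S3).

**Step 5: summing over pairs.** Let $\omega_0=(1-\sigma)/(1-\theta)$ and $\omega(\theta)=\omega_0-\omega_0^2/\sigma$. Equation (S3) becomes

$$\mathcal K\chi'\mathcal B\le-4\nu\,\chi'\,b'^{3/2}b^{1/2}\,\omega(\theta)\,\Psi(R'). \tag{S4}$$

Integrate the right side over all $\mu<\mu'$, writing $y=\zeta y'$. The result is

$$-\frac4{\pi^2}\,\chi'b'\,\Psi(R')\,I(y'),\qquad I(y')=\int_0^1\mathrm{arsech}(\zeta y')\,\omega(\zeta^2)\,d\zeta .$$

We have $\varepsilon\le\omega_0\le\varepsilon\ln(1/\theta)/(1-\theta)$, $\sigma\ge\zeta^{1/2}$, and $\ln(1/y)\le\mathrm{arsech}\,y\le\ln(2/y)$. Hence

$$I(y')\ge\Big(1+\ln\frac1{y'}\Big)(\varepsilon-C\varepsilon^2),\qquad C=\int_0^1\frac{4\,[1+\ln(2/\zeta)]\ln^2\zeta}{\zeta^{1/2}(1-\zeta^2)^2}\,d\zeta<\infty .$$

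Choose $\varepsilon=\min(1/4,\,1/(2C))$, so that $I\ge\varepsilon/2$.

It remains to account for pairs in the same cell. Their actual contribution obeys $(g'-g)\mathcal K\le8\nu TX\chi'\sqrt{bb'}$. Also $\omega\le1$ and $b'\Psi(R')\le TX+b'$. Replacing their contribution by the right side of Eq. (S4) therefore costs at most

$$4\nu\iint_{\mu<\mu',\ \text{same cell}}\chi'\sqrt{bb'}\,(3TX+b')\,d\mu\,d\mu' .$$

Since $b$ is decreasing, the part containing $X$ is at most a constant times

$$\frac{TE_n}{\Delta}\int_0^\Delta b^{1/2}d\mu\int_0^\Delta b^{1/2-\varepsilon}d\mu=O\big(T\Delta^\varepsilon\ln(1/\Delta)\big).$$

The other part has an integrand that is integrable over all $\mu<\mu'$, so it also vanishes as $n\to\infty$. Thus, uniformly on bounded time intervals,

$$T\dot{\mathcal L}\le-\frac{2\varepsilon}{\pi^2}\,\mathcal J+o(1),\qquad \mathcal J=\int b^{1-\varepsilon}\,\Psi(R)\,d\mu .$$

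Integrate in time, use $\mathcal L\ge0$, and apply Fatou's lemma. The solution of Eq. (3) then satisfies

$$\int_0^\infty\mathcal J\,\frac{dt}{T}<\infty. \tag{S5}$$

**Step 6: convergence.** Along any sequence of times with $\mathcal J\to0$, we have $R\to1$ in $L^1(d\mu)$. Moreover,

$$\Big|\ln\frac{1+x^2bR}{1+x^2b}\Big|\le|R-1|+\ln(1+x^2b),$$

so the left side is uniformly integrable. Hence $D(x\sqrt T,t)\to\frac12\int\ln(1+x^2b)\,d\mu$ along that sequence. The convergence is locally uniform in $x$, because $D$ increases with $r$ and the limit is continuous.

By Eq. (S5), every large $t$ lies between times $t_-$ and $t_+$ with $t_\pm/t\to1$ and $\mathcal J(t_\pm)\to0$. Equation (5) gives

$$D(r,t_+)\le D(r,t)\le D(r,t_-).$$

The limit therefore holds along all times, and $D(x\lambda,t)\to\eta F(x)$. Averaging over $\varphi$ gives the convergence of $g_1$.

Finally, $\int\sqrt{TX}\,d\mu=\sqrt T\,M_0$ is bounded by the proof of Theorem 2. The distributions of $TX$ are thus tight. Since $D$ determines them, they converge to the distribution of $b$. This gives $N(q/\lambda,t)\to\eta\,\mathcal N(q)$. ∎
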